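\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gen}{\mathrm{Gen}\,}
\newcommand{\add}{\mathrm{add}\,}
\newcommand{\Ext}[2]{\mathrm{Ext}^1_R(#1,#2)}
\newcommand{\Hom}[2]{\mathrm{Hom}_R(#1,#2)}
\newcommand{\p}{\ensuremath{\mathbf{p}}}
\newcommand{\q}{\ensuremath{\mathbf{q}}}
\newcommand{\tube}{\ensuremath{\mathbf{t}}}
\newcommand{\Ccal}{\ensuremath{\mathcal{C}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Baer modules and regular socles over tame hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module $M$ over a tame hereditary algebra $R$ is {\em Baer} if all extensions of $M$ by torsion modules split. Angeleri H\"ugel, Herbera and Trlifaj proved that the Baer modules are exactly the modules filtered by finitely generated preprojective modules. We give a short proof of this theorem. It uses neither singular compactness nor stationary sets, and it needs no previous result on countably generated Baer modules. The proof passes through a third description: $M$ is Baer if and only if it embeds in a direct sum of finitely generated regular modules so as to meet the regular socle trivially.
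\end{abstract}

\maketitle

Ringel \cite{R2} showed that the infinite dimensional modules over a tame hereditary algebra behave in many ways like abelian groups. In particular, they admit a good notion of torsion, so one can pose Baer's splitting problem for them: which modules $M$ satisfy $\Ext MT=0$ for every torsion module $T$? Such modules are called {\em Baer modules}.

\medskip

For abelian groups the answer is the free groups. This is due to Baer \cite{B} in the countable case, and to Griffith \cite{G} in general. Over an arbitrary commutative domain the answer is the projective modules, by the set--theoretic reduction of Eklof, Fuchs and Shelah \cite{EFS} and the solution of the countable case by Angeleri H\"ugel, Bazzoni and Herbera \cite{ABH}.

Over tame hereditary algebras, the countable case was studied by Okoh \cite{O} and Lukas \cite{L}. The general answer was found by Angeleri H\"ugel, Herbera and Trlifaj \cite[Theorem 2]{AHT}: a module is Baer if and only if it is filtered by the modules of the preprojective component $\p$. Their proof first reduces to countably generated modules, by an induction on cardinals which rests on stationary sets in the regular case and on Shelah's singular compactness theorem in the singular case. It then invokes a theorem of Okoh. Angeleri H\"ugel, Kerner and Trlifaj \cite{AKT} gave a second proof, which also covers wild algebras. It keeps the same reduction, and treats the countable case by the methods of Bazzoni and Herbera \cite{BH}.

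The proof below needs none of these tools. Besides standard facts on finitely generated modules, it uses only transfinite recursion and, for the easy implication, Eklof's Lemma. In Section 1 we split a single extension in order to embed a Baer module in a direct sum of finitely generated regular modules, away from the regular socle (Proposition \ref{embedding}). In Section 2 we read off a $\p$--filtration from any such embedding (Proposition \ref{filtration}). The characterization follows in Section 3 (Theorem \ref{main}).

The plan is modelled on Griffith's solution for groups \cite{G}. He lifts a Baer group along an epimorphism with torsion kernel, into a mixed group all of whose torsion--free subgroups are free. The closure argument of Section 2 is of the kind introduced by Kaplansky \cite{K}. What appears to be new is the condition on the regular socle, which makes this plan work for tame hereditary algebras.

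\bigskip

Throughout, $R$ is an indecomposable tame hereditary artin algebra, and modules are right $R$--modules. Let $\p$, $\tube$ and $\q$ be representative sets of the indecomposable finitely generated preprojective, regular and preinjective modules. We use the words {\em preprojective}, {\em regular} and {\em preinjective} only for finitely generated modules, namely for those in $\add\p$, $\add\tube$ and $\add\q$.

A module is {\em torsion} if it lies in $\Gen\tube$, that is, if it is a factor of a direct sum of regular modules. A module $M$ is {\em torsion--free} if $\Hom{\tube}M=0$. We call $M$ {\em $\p$--filtered} if there is an increasing chain of submodules $(M_\alpha\mid\alpha\le\sigma)$ with $M_0=0$ and $M_\sigma=M$, which is continuous (we take unions at limit ordinals) and has each $M_{\alpha+1}/M_\alpha$ isomorphic to a module in $\p$. Preprojective modules are $\p$--filtered. By refinement, so is the union of any continuous chain which starts at $0$ and has $\p$--filtered consecutive factors.

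\medskip

We will need the following classical facts about finitely generated modules; see \cite{DR}, \cite{R1}, and the summaries in \cite{R2} and \cite{RR}.

\begin{enumerate}
\item[(F1)] Each finitely generated module is the direct sum of a preprojective, a regular and a preinjective module. We have
$$\Hom{\tube}{\p}=\Hom{\q}{\p}=\Hom{\q}{\tube}=0=\Ext{\p}{\tube}.$$
For $Q\in\q$, the Auslander--Reiten translate $\tau Q$ is preinjective and $\Ext Q{\tau Q}\ne0$.

\item[(F2)] There is an integer valued function $\delta$ on finitely generated modules, the {\em defect}, which is additive on short exact sequences, negative on $\p$, zero on $\tube$, and positive on $\q$.

\item[(F3)] Every preprojective module is a submodule, and every preinjective module is a factor, of a regular module.

\item[(F4)] Kernels and cokernels of maps between regular modules are regular, so these modules form an abelian category. Its simple objects are called {\em simple regular}. Its indecomposable objects are uniserial, and each of them is the factor of another one by its unique simple regular submodule.
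\end{enumerate}

Let $\Ccal$ be the class of all modules $N$ with $\Hom{\q}N=0$. It contains all direct sums of regular modules, and it is closed under submodules, extensions and unions of chains. Factors of preinjective modules are preinjective by (F1), so $N\in\Ccal$ if and only if $N$ has no non--zero preinjective submodule. From (F1) and (F3) we also get:

\begin{enumerate}
\item[(F5)] A finitely generated module $A\in\Ccal$ with $\Hom A{\p}=0$ is regular. In particular, the image of any map from a regular module to a module in $\Ccal$ is regular. A finitely generated torsion--free module is preprojective.
\end{enumerate}

Finally, let $U=\bigoplus_{j\in J}U_j$ be a direct sum of regular modules. For $X\subseteq J$ we put $U_X=\bigoplus_{j\in X}U_j$. The {\em regular socle} $s(U)$ is the sum of all simple regular submodules of $U$. By (F4), a map from a simple regular module to $U_j$ is zero or injective, so $s(U)=\bigoplus_{j\in J}s(U_j)$.

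\bigskip

\section{Baer modules and direct sums of regular modules}

We first enlarge a module from $\Ccal$ to a torsion module without leaving $\Ccal$. Embeddings of this kind are well known from \cite{R2} and \cite{RR}, see also \cite{AHK}. Here is a direct argument.

\begin{lem}\label{torsionhull}
Every $M\in\Ccal$ is a submodule of a module $W\in\Ccal$ which is a sum of regular submodules.
\end{lem}

\begin{proof}
Consider first any $N\in\Ccal$ and $x\in N$. The finitely generated submodules of $N$ have defect $\le0$, so among those containing $x$ there is one, say $A$, of maximal defect. Then $N/A\in\Ccal$, because a non--zero preinjective submodule $A'/A$ would give $\delta(A')>\delta(A)$. Since $A$ has no preinjective summand, it embeds in a regular module $V$ by (F3). Let $N'$ be the pushout of the inclusions $A\subseteq N$ and $A\subseteq V$. It contains both $N$ and $V$, and
$$N'=N+V,\qquad x\in V,\qquad N'/V\cong N/A.$$
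In particular $N'\in\Ccal$.

Now enumerate $M=\{x_\alpha\mid\alpha<\sigma\}$. Starting from $N_0=M$, this construction yields a continuous chain $(N_\alpha\mid\alpha\le\sigma)$ in $\Ccal$ with $N_{\alpha+1}=N_\alpha+V_\alpha$, where $V_\alpha$ is regular and contains $x_\alpha$. We take $W=N_\sigma=M+\sum_\alpha V_\alpha=\sum_\alpha V_\alpha$.
\end{proof}

Next, we lengthen the regular modules generating $W$ by one step at the bottom, and lift $M$ to their direct sum.

\begin{prop}\label{embedding}
Every Baer module $M$ embeds in a direct sum $U$ of regular modules so that $M\cap s(U)=0$.
\end{prop}

\begin{proof}
Suppose that $M$ has a submodule $Q\in\q$. As $R$ is hereditary, $\Ext M{\tau Q}$ maps onto $\Ext Q{\tau Q}\neq0$. This is impossible, since $\tau Q$ is torsion by (F3). So $M\in\Ccal$.

Take $W\supseteq M$ as in Lemma \ref{torsionhull}, and write $W=\sum_{j\in J}V_j$ with all $V_j$ indecomposable regular. By (F4) there are regular modules $U_j$ with $U_j/s(U_j)\cong V_j$. Putting $U=\bigoplus_{j\in J}U_j$, we obtain an exact sequence
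$$0\to K\to U\xrightarrow{\ \pi\ }W\to0\qquad\text{with}\quad s(U)\subseteq K.$$
For each finite $X\subseteq J$, the image $\pi(U_X)$ is regular by (F5), so the kernel $K\cap U_X$ is regular by (F4). Thus $K$ is a sum of regular submodules, and $\Ext MK=0$.

The inclusion $M\subseteq W$ therefore lifts to a map $g:M\to U$. Since $\pi g$ is injective, $g$ is injective and $g(M)\cap K=0$. Hence $g(M)\cap s(U)=0$.
\end{proof}

\bigskip

\section{Regular socles and $\p$--filtrations}

{\em In this section, $U=\bigoplus_{j\in J}U_j$ is a direct sum of regular modules, $S=s(U)$, and $M$ is any submodule of $U$ with $M\cap S=0$.}

\medskip

Note that $M$ is torsion--free. Indeed, a non--zero image of a regular module in $M$ would be regular by (F5), so it would contain a simple regular submodule.

For $X\subseteq J$, we will compare the two submodules
$$M_X=M\cap U_X\quad\subseteq\quad M^X=M\cap(U_X+S).$$
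Both commute with unions of chains of subsets $X$. Let $\rho_X:U\to U_{J\setminus X}$ be the projection with kernel $U_X$. Since $\rho_X^{-1}(S)=U_X+S$, we have
\begin{equation}\label{projection}
\rho_X(M)\cong M/M_X\qquad\text{and}\qquad \rho_X(M)\cap S=\rho_X(M^X).
\end{equation}
We call $X$ {\em closed} (for $M$) if $M^X=M_X$. By (\ref{projection}), this means that $\rho_X(M)\cap S=0$, so that $\rho_X(M)\subseteq U_{J\setminus X}$ again satisfies the hypothesis of this section.

\begin{lem}\label{finite}
Let $X$ be a finite subset of $J$. Then:
\begin{itemize}
\item[(i)] $M^X$ is finitely generated.
\item[(ii)] $M_X$ is contained in a finitely generated submodule $N$ of $M$ such that $M/N$ is torsion--free.
\end{itemize}
\end{lem}

\begin{proof}
(i) As $M\cap S=0$, the module $M^X$ embeds in $(U_X+S)/S$, which has finite length.

(ii) Put $\overline M=\rho_X(M)$. By (i) and (\ref{projection}), there is a finite $Y\subseteq J$ with $\overline M\cap S\subseteq U_Y$. Let $V$ be a regular submodule of $\overline M$. The kernel of the projection $V\to U_Y$ is regular by (F4). It has no simple regular submodule, since such a submodule would lie in $\overline M\cap S\subseteq U_Y$, where the projection is injective. So $V$ embeds in $U_Y$.

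We can therefore choose a regular submodule $V\subseteq\overline M$ of maximal length. Let $V'/V$ be the image of a map from a regular module to $\overline M/V$. Neither $V$ nor $V'/V$ has a non--zero map to $\p$, so $V'$ has none. As $V'$ is a finitely generated submodule of $U\in\Ccal$, it is regular by (F5), and hence $V'=V$. This shows that $\overline M/V$ is torsion--free. The preimage $N$ of $V$ in $M$ is as required, since $N/M_X\cong V$ and $M/N\cong\overline M/V$.
\end{proof}

\begin{lem}\label{closure}
Every $j\in J$ belongs to a closed set $X$ such that $M_X$ is $\p$--filtered.
\end{lem}

\begin{proof}
Let $X_0=\{j\}$. Given a finite set $X_n$, choose $N_n\supseteq M_{X_n}$ by Lemma \ref{finite}(ii). The module $N_n+M^{X_n}$ is finitely generated by Lemma \ref{finite}(i), so there is a finite set $X_{n+1}\supseteq X_n$ with
$$N_n+M^{X_n}\subseteq M_{X_{n+1}}.$$
Put $X=\bigcup_{n<\omega}X_n$. Then $M^X=\bigcup_n M^{X_n}\subseteq M_X$, so $X$ is closed. Moreover, $M_X$ is the union of the chain $N_0\subseteq N_1\subseteq\cdots$. The modules $N_0\subseteq M$ and $N_{n+1}/N_n\subseteq M/N_n$ are finitely generated and torsion--free, hence preprojective.
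\end{proof}

\begin{prop}\label{filtration}
The module $M$ is $\p$--filtered.
\end{prop}

\begin{proof}
We construct a strictly increasing continuous chain of closed sets $X_\alpha$ such that each $M_{X_{\alpha+1}}/M_{X_\alpha}$ is $\p$--filtered. We start with $X_0=\emptyset$, which is closed by hypothesis. At limit ordinals the union is closed, because $M_X$ and $M^X$ commute with unions of chains.

Suppose that $X=X_\alpha\neq J$. Since $X$ is closed, Lemma \ref{closure} applies to the submodule $\overline M=\rho_X(M)$ of $U_{J\setminus X}$. It gives a non--empty set $Z\subseteq J\setminus X$ which is closed for $\overline M$ and such that $\overline M\cap U_Z$ is $\p$--filtered. Put $X_{\alpha+1}=X\cup Z$. This set is closed for $M$, because $\rho_{X\cup Z}(M)=\rho_Z(\overline M)$ meets $S$ trivially. Further, $\rho_X$ induces an isomorphism $M_{X\cup Z}/M_X\cong\overline M\cap U_Z$.

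The construction ends with $X_\sigma=J$ for some ordinal $\sigma$. Then $(M_{X_\alpha}\mid\alpha\le\sigma)$ is a continuous chain from $0$ to $M$ with $\p$--filtered consecutive factors.
\end{proof}

\bigskip

\section{The characterization of Baer modules}

We can now prove \cite[Theorem 2]{AHT}, which is the equivalence of (1) and (3) below.

\begin{thm}\label{main}
Let $R$ be an indecomposable tame hereditary artin algebra. For an arbitrary module $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is a Baer module.
\item $M$ embeds in a direct sum $U$ of finitely generated regular modules so that $M\cap s(U)=0$.
\item $M$ is $\p$--filtered.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{embedding} gives (1) $\Rightarrow$ (2), and Proposition \ref{filtration} gives (2) $\Rightarrow$ (3).

For (3) $\Rightarrow$ (1), let $T$ be torsion and $P\in\p$. The functor $\Ext P-$ vanishes on $\tube$. It commutes with direct sums because $P$ is finitely generated, and it preserves epimorphisms because $R$ is hereditary. So $\Ext PT=0$. Now apply Eklof's Lemma \cite[Lemma 3.1.2]{GT}: if $M$ is the union of a continuous chain $(M_\alpha)$ with $M_0=0$ and $\Ext{M_{\alpha+1}/M_\alpha}T=0$ for all $\alpha$, then $\Ext MT=0$.
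\end{proof}

In condition (2), it is not enough to ask that $M$ be a torsion--free submodule of $U$.

\begin{ex}
Let $R$ be the Kronecker algebra over an infinite field $k$. A module is a pair of linear maps $E\rightrightarrows F$, and its defect is $\dim E-\dim F$. For $\lambda\in k$, let $S_\lambda$ be the simple regular module given by the maps $1,\lambda:k\to k$.

Choose distinct $\mu,\lambda_0,\lambda_1,\ldots\in k$, and let $E_n\subseteq k(x)$ be the span of the fractions $1/(x-\lambda_i)$ with $i<n$. The inclusion and multiplication by $x$ define a module $A_n=(E_n\rightrightarrows k\oplus E_n)$. Clearing denominators shows that $A_n$ is the indecomposable preprojective module of dimension vector $(n,n+1)$. So $M=\bigcup_nA_n$ is torsion--free. We have $M/A_0\cong\bigoplus_iS_{\lambda_i}$, and evaluation at $\mu$ is a map $M\to S_\mu$ which is injective on $A_0$. Thus $M$ embeds in $S_\mu\oplus\bigoplus_iS_{\lambda_i}$.

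However, $M$ is not Baer. Otherwise, the first non--zero term $N$ of a $\p$--filtration would be a preprojective submodule with $M/N$ torsion--free. Taking $n$ with $N\subsetneq A_n$, we would get a non--zero preprojective module $A_n/N$ of defect $-1-\delta(N)\ge0$, contrary to (F2).
\end{ex}

\begin{rem}
Tameness is used through the defect and through (F4). So the argument does not recover the wild case treated in \cite{AKT}, nor the reduction to countably generated modules which \cite[Theorem 1]{AHT} provides over more general rings.
\end{rem}

\bigskip

\end{document}
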